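\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\hd}{\mathrm{h}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tX}{\tilde{X}}

\begin{document}
\title{A Short Proof of the Secure Degrees of Freedom of the Gaussian Diamond-Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Zhao, and Khisti determined the secure degrees of freedom of the fast-fading Gaussian diamond-wiretap channel, with and without the eavesdropper's channel state information (CSI) at the relays. Their proof relies on a reduction to a deterministic channel, the aligned image sets bound, Diophantine approximation, and coding theorems for the multiple access-wiretap channel. We give a short proof of both results whose only outside ingredient, apart from basic properties of entropy, is the single-user wiretap coding theorem.

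For the converse part, we stay on the Gaussian channel and obtain the required comparison of output entropies from a one-dimensional integral and Jensen's inequality. For the achievability part, we use three linear schemes of at most three time slots, each verified by computing ranks. The method extends to $M$ relays with equal links, where it also shows that the known upper bound with full CSI is tight.
\end{abstract}

\section{Introduction}
The secrecy capacity of a memoryless channel with one sender, one receiver, and one eavesdropper is known from the work of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK}. For Gaussian networks, exact capacities are rarely available, and one often asks instead for the secure degrees of freedom (d.o.f.). Xie and Ulukus \cite{XU} found the sum secure d.o.f.\ of the two-user multiple access-wiretap channel to be $\frac23$. Mukherjee, Xie, and Ulukus \cite{MXU} found that it drops to $\frac12$ when the transmitters lack the eavesdropper's channel state information (CSI).

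Lee, Zhao, and Khisti \cite{LZK} settled the corresponding question for the diamond-wiretap channel, in which the two transmitters are relays fed by one source over links of finite capacity. The answers are simple, but the proof rests on several substantial results. Its converse part passes to an integer-valued channel as in \cite{MXU} and then invokes the aligned image sets bound of Davoodi and Jafar \cite{DJ}. Its achievability part uses the jamming schemes of \cite{XU,MXU}, real interference alignment through the Khintchine--Groshev theorem \cite{Motahari}, and the multiple access-wiretap codes of \cite{TY}. The later extension to wiretapped links \cite{LK} also uses the integer-valued channel and the bound of \cite{DJ}.

In this paper, we prove the two main theorems of \cite{LZK} without assuming any of these results. For the converse part, the main simplification is a direct proof that an eavesdropper with unknown CSI sees nearly as much entropy as the destination (Lemma~\ref{lem:proj}). We average the eavesdropper's output density over its channel gains and use the resulting bound as a test density for the destination's output. No quantization, peak power reduction, or counting of aligned codewords is needed. For the achievability part, the source runs one wiretap code and the relays only form linear combinations of integers. A single rank formula then gives both reliability and secrecy, and a single time-sharing rule covers all link capacities.

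Several of the underlying ideas are borrowed. The outline of the converse is that of \cite{LZK}, and we carry it out with the noisy copies of the inputs used in \cite{XU}. The inequality in Lemma~\ref{lem:proj} is due to \cite{DJ}; an earlier argument on the Gaussian channel \cite{LSW} loses a factor of two. Our proof keeps the idea of \cite{DJ} that two inputs collide under a random channel with probability at most inversely proportional to their distance, which also drives Kaufman's proof of the projection theorem \cite{Kaufman}. Bounding an entropy by a test density is familiar from \cite{LM}. Among our two-relay schemes, one is the computation for jamming scheme of \cite{LZK}. The other two are the jamming schemes of \cite{XU,MXU} in the vector-space form that \cite{MXU} uses for fading channels; see also \cite{BU} for repetition across fading states.

Sections \ref{sec:model} and \ref{sec:main} give the model and the theorems. Sections \ref{sec:converse} and \ref{sec:ach} contain the complete proof. Section \ref{sec:multi}, which that proof does not use, treats $M$ relays and closes the gap in \cite[Theorem 5]{LZK}. Section \ref{sec:concl} concludes.

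\section{System Model}\label{sec:model}
We use the model of \cite{LZK}. A source reaches relay $k=1,2$ over a noiseless link of capacity $C_k$. At time $t$ the relays send $X(t)=(X_1(t),X_2(t))$, and the destination and the eavesdropper receive
\begin{align*}
Y(t)=\bh(t)\cdot X(t)+N_1(t),\qquad Z(t)=\bg(t)\cdot X(t)+N_2(t),
\end{align*}
respectively. The noises are independent standard Gaussians, and each relay obeys $\frac1n\sum_{t=1}^nX_k^2(t)\le P$. The real gains $\bh(t)=(h_1(t),h_2(t))$ and $\bg(t)=(g_1(t),g_2(t))$ are i.i.d.\ over time. Within a time slot the four gains have a joint density, all their joint and conditional densities are at most some constant $f_{\max}$, and
\begin{align*}
1/L\le |h_k(t)|,\,|g_k(t)|\le L
\end{align*}
for some constant $L$. We write $\rho_k(t)=g_k(t)/h_k(t)$ and $[1:Q]=\{1,\ldots,Q\}$. Logarithms are to base 2.

The source has no CSI. It maps a uniform message $W\in[1:2^{nR}]$, possibly at random, to indices $J_k\in[1:2^{nC_k}]$. Relay $k$ forms $X_k(t)$ from $J_k$, its private randomness,\footnote{A relay may reuse its randomness within a block. The same is true in \cite{LZK}, where the relays run block wiretap codes. Relay memory is written out explicitly in \cite{LK}.} and its CSI up to time $t$. In the case with \emph{full CSI}, the relays and the destination know $\bh$ and $\bg$. In the case with \emph{no eavesdropper's CSI}, they know only $\bh$. The eavesdropper always knows both. A rate $R$ is achievable if, along some sequence of codes, the destination's error probability and $\frac1nI(W;Z^n|\bh^n,\bg^n)$ both tend to zero. Let $C_s$ be the supremum of such rates.

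We let $P\to\infty$ with $C_k/(\frac12\log P)\to\alpha_k$, and label the relays so that $\alpha_1\ge\alpha_2$. The secure d.o.f.\ is $d_s=\lim_{P\to\infty}C_s/(\frac12\log P)$. The proof shows that this limit exists.

\section{Main Results}\label{sec:main}
The following are Theorems 1 and 2 of \cite{LZK}. Their converse parts are proved in Section \ref{sec:converse} and their achievability parts in Section \ref{sec:ach}.

\begin{thm}\label{thm:CSI}
With full CSI,
\begin{align*}
d_s=\min\left\{\alpha_1+\alpha_2,\ \frac{\alpha_2+1}{2},\ 1\right\}.
\end{align*}
\end{thm}

\begin{thm}\label{thm:noCSI}
With no eavesdropper's CSI,
\begin{align*}
d_s=\min\left\{\alpha_1+\alpha_2,\ \frac{\alpha_1+\alpha_2+1}{3},\ \frac{\alpha_2+1}{2},\ 1\right\}.
\end{align*}
\end{thm}

\begin{rem}
We prove both theorems under exactly the fading assumptions of \cite{LZK}. That paper also remarks on variants with constant or complex gains, which we do not treat. In particular, two of our schemes need the gains to vary in time.
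\end{rem}

\section{Converse}\label{sec:converse}
Fix $P\ge2$, an achievable rate $R$, and a sequence of codes for it. Throughout this section, every information quantity is conditioned on $(\bh^n,\bg^n)$, and $X_k,Y,Z$ denote whole blocks. Differential entropy is written $\hd(\cdot)$. We write $A\preceq B$ if $A\le B+cn$ for all large $n$, where $c$ depends only on $L$ and $f_{\max}$. Define
\begin{align*}
S_k(t)=h_k(t)X_k(t)+N_k'(t),\qquad k=1,2,
\end{align*}
where the $N_k'(t)$ are new independent standard Gaussians.

We use two elementary facts. First, each of $Y,Z,S_1,S_2$ contains its own standard Gaussian noise. Hence their entropies are nonnegative, even when conditioned on the others and on $W$. Second, a vector in $\mathbb R^n$ that can be predicted with mean squared error $\sigma^2$ per coordinate has conditional entropy at most $\frac n2\log(2\pi e\sigma^2)$. Since $\E\|Y\|^2\le n(4L^2P+1)$, this gives $\hd(Y)\preceq\frac n2\log P$. Moreover, in every slot, $Y-S_1-S_2$ and $Z-\rho_1S_1-\rho_2S_2$ are noises of bounded variance, and $|\rho_1|\ge L^{-2}$. Therefore
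\begin{align}
\hd(Y|S_1,S_2)\preceq0,\qquad \hd(Z|S_1,S_2)\preceq0,\qquad \hd(S_1|S_2,Z)\preceq0. \label{eq:noise}
\end{align}

\subsection{Proof for the converse part of Theorem \ref{thm:CSI}}
This subsection is valid for both cases of CSI. Fano's inequality gives
\begin{align}
nR\preceq I(W;Y)=\hd(Y)-\hd(Y|W). \label{eq:fano}
\end{align}
Since $I(W;Y)$ is at most $H(J_1,J_2)$ and at most $\hd(Y)$, we get $d_s\le\min\{\alpha_1+\alpha_2,1\}$.

Let $\{j,k\}=\{1,2\}$. Given $J_k$, the input $X_k$ is independent of $(W,X_j)$. Removing the contribution of $X_j$ from $Y$ leaves a copy of $S_k$, so $\hd(S_k|J_k)=\hd(Y|W,J_k,X_j)\le\hd(Y|W)$. With $I(J_k;S_k)\le nC_k$ and \eqref{eq:fano}, this gives
\begin{align}
\hd(S_k)\le nC_k+\hd(Y|W)\preceq nC_k+\hd(Y)-nR. \label{eq:relay}
\end{align}
On the other hand, the secrecy constraint and the two facts above give
\begin{align}
nR&\preceq I(W;Y)-I(W;Z)\le I(W;Y|Z)\le\hd(Y|Z)\notag\\
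&\le\hd(Y,S_1,S_2|Z)\preceq\hd(S_1,S_2|Z). \label{eq:secrecy}
\end{align}
By \eqref{eq:noise}, $\hd(S_1,S_2|Z)\preceq\hd(S_2)$. Inserting \eqref{eq:relay}, we obtain $2nR\preceq nC_2+\hd(Y)$, and hence $d_s\le\frac{\alpha_2+1}{2}$. \hfill$\blacksquare$

\subsection{Proof for the converse part of Theorem \ref{thm:noCSI}}
Only the bound $\frac{\alpha_1+\alpha_2+1}{3}$ remains. By the chain rule and \eqref{eq:noise},
\begin{align*}
\hd(S_1,S_2|Z)=\hd(S_1,S_2)+\hd(Z|S_1,S_2)-\hd(Z)\preceq\hd(S_1)+\hd(S_2)-\hd(Z).
\end{align*}
Together with \eqref{eq:secrecy} and \eqref{eq:relay} for $k=1,2$, this yields
\begin{align*}
3nR\preceq n(C_1+C_2)+\hd(Y)+\big[\hd(Y)-\hd(Z)\big].
\end{align*}
The following lemma therefore completes the proof.

\begin{lem}\label{lem:proj}
With no eavesdropper's CSI, $\hd(Y)-\hd(Z)\preceq n\log\log P$.
\end{lem}

\begin{IEEEproof}
Condition on a value of $\bh^n$. Then $X$ is independent of $\bg^n$, and the vectors $\bg(t)$ are independent of one another. Each of the two entropies involves only one of the noises, so we may assume $N_1=N_2=N$. Let $\phi$ be the standard Gaussian density and let $K=1+4Lf_{\max}$.

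We first show that in any one slot, for all $\nu\in\mathbb R$ and $\delta\in\mathbb R^2$,
\begin{align}
\E_{\bg}\,\phi(\nu+\bg\cdot\delta)\le\frac{K}{1+|\nu+\bh\cdot\delta|}. \label{eq:slot}
\end{align}
Put $u=\nu+\bg\cdot\delta$, so that $1+|\nu+\bh\cdot\delta|\le1+|u|+4L\|\delta\|_\infty$. Multiply this by $\phi(u)$ and average over $\bg$. We have $(1+|u|)\phi(u)\le1$. We also have $\|\delta\|_\infty\E_{\bg}\,\phi(u)\le f_{\max}$, by integrating first over a gain $g_k$ with $|\delta_k|=\|\delta\|_\infty$. This proves \eqref{eq:slot}.

Let $X'$ be an independent copy of $X$, and let $\E'$ denote the average over $X'$. The density of $Z$ given $\bg^n$ is
\begin{align*}
q(z|\bg^n)=\E'\prod_{t=1}^n\phi\big(z(t)-\bg(t)\cdot X'(t)\big).
\end{align*}
Apply \eqref{eq:slot} in each slot with $\nu=N(t)$ and $\delta=X(t)-X'(t)$. This gives
\begin{align*}
\E\big[q(Z|\bg^n)\,\big|\,X,N\big]\le K^n r(Y),\qquad\text{where}\quad r(y)=\E'\prod_{t=1}^n\frac1{1+|y(t)-\bh(t)\cdot X'(t)|}.
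\end{align*}
By Jensen's inequality,
\begin{align}
\hd(Z)=-\E\log q(Z|\bg^n)\ge-\E\log r(Y)-n\log K. \label{eq:lower}
\end{align}

Now we turn $r$ into a test density for $Y$. For $\epsilon>0$ and $s\in\mathbb R$,
\begin{align*}
\int\frac{dy}{(1+|y|)^{\epsilon}(1+|y-s|)}\le\int\frac{dy}{(1+|y|)^{1+\epsilon}}+\int\frac{dy}{(1+|y-s|)^{1+\epsilon}}=\frac4\epsilon.
\end{align*}
Hence $\tilde r(y)=(\epsilon/4)^n\,r(y)\prod_t(1+|y(t)|)^{-\epsilon}$ has integral at most 1. Nonnegativity of relative entropy gives $\hd(Y)\le-\E\log\tilde r(Y)$. Subtracting \eqref{eq:lower} cancels $r$:
\begin{align*}
\hd(Y)-\hd(Z)\le n\log\frac{4K}{\epsilon}+\epsilon\sum_{t=1}^n\E\log(1+|Y(t)|).
\end{align*}
Finally, average over $\bh^n$. By concavity, the sum is then at most $n\log(1+\sqrt{4L^2P+1})$. The choice $\epsilon=1/\log P$ proves the lemma.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}
All our schemes have the same form. A scheme occupies a fixed number of slots and uses a vector $V$ of message symbols and a vector $U$ of jamming symbols. All symbols are independent and uniform on $[1:Q]$. The source sends each relay a fixed number of integers, each from a range of size $O(Q)$. A relay transmits linear combinations of these integers and its own jamming symbols, with bounded coefficients that depend only on the slot and its current CSI.

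Apart from noise, a receiver thus observes $FV+GU$ for some matrices $F$ and $G$. We say that it \emph{resolves} $\rk[F\ G]-\rk G$ symbols. A scheme is \emph{secure} if, almost surely, the destination resolves as many symbols as there are in $V$ and the eavesdropper resolves none.

Put $\tX_k=h_kX_k$ and $\tau=\rho_2/\rho_1$. The destination sees $\tX_1+\tX_2$. The eavesdropper sees $\tX_1+\tau\tX_2$, up to a nonzero factor that does not affect ranks. The variables $\tau(t)$ are independent and have a density, so they are almost surely distinct and different from 1. It follows that the three schemes below are secure. Only the last one needs the eavesdropper's CSI.

\begin{itemize}
\item {[Scheme 1: two slots, one message symbol, one integer on link 1]:}\\
The source sends $V$ to relay 1. Relay $k$ draws $U_k$, and over the two slots
\begin{align*}
\tX_1=(U_1+V,\ U_1),\qquad\tX_2=(U_2,\ U_2).
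\end{align*}
The destination sees $U_1+U_2+V$ and $U_1+U_2$, so it resolves one symbol. At the eavesdropper, $G$ has rows $(1,\tau(1))$ and $(1,\tau(2))$ and is invertible, so nothing is resolved. Scheme $1^*$ is the same with the relays exchanged.

\item {[Scheme 2: one slot, one message symbol, one integer on each link]:}\\
The source draws $U$, and sends $V+U$ to relay 1 and $U$ to relay 2. The relays use
\begin{align*}
\tX_1=V+U,\qquad\tX_2=-U.
\end{align*}
The destination sees $V$. The eavesdropper sees $V+(1-\tau)U$ and resolves nothing.

\item {[Scheme 3: three slots, two message symbols, one integer on each link]:}\\
The source sends $V_k$ to relay $k$. Relay $k$ draws $U_k$, and for $t=1,2,3$,
\begin{align*}
\tX_1(t)=U_1+\tau(t)V_1,\qquad\tX_2(t)=U_2+\tau(t)^{-1}V_2.
\end{align*}
The destination sees $\tau(t)^{-1}V_2+(U_1+U_2)+\tau(t)V_1$. Up to row scaling this is a Vandermonde system, so it resolves $3-1=2$ symbols. The eavesdropper sees $(U_1+V_2)+\tau(t)(U_2+V_1)$. There $F$ and $G$ have the same columns, so nothing is resolved.
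\end{itemize}

To convert ranks into rates, we use the wiretap coding theorem \cite{Wyner,CK} in the following form (see \cite{BL} for continuous outputs). \emph{For a memoryless channel with a finite input alphabet and outputs $\mathsf Y,\mathsf Z$ in Euclidean spaces, and for any distribution of the input $V$, every rate below $I(V;\mathsf Y)-I(V;\mathsf Z)$ is attained by stochastic encoders with vanishing error probability at $\mathsf Y$ and vanishing leakage per channel use to $\mathsf Z$.}

\begin{lem}\label{lem:rank}
Let $N$ be a standard Gaussian vector and $(F,G)$ a pair of random matrices whose law does not depend on $Q$, with $V$, $U$, $N$, $(F,G)$ independent. As $Q\to\infty$,
\begin{align*}
I(V;FV+GU+N\,|\,F,G)=\E\big[\rk[F\ G]-\rk G\big]\log Q+o(\log Q).
\end{align*}
\end{lem}

\begin{IEEEproof}
For each value of $(F,G)$, the information lies between $0$ and $(\dim V)\log Q$. By dominated convergence, we may therefore take $F$ and $G$ fixed. The information then equals $I(V,U;FV+GU+N)-I(U;GU+N)$. So it suffices to show that $I(S;AS+N)=r\log Q+O(1)$ when $A$ has rank $r$ and $S$ has independent entries uniform on $[1:Q]$.

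The vector $AS$ has norm $O(Q)$ and lies in a fixed $r$-dimensional subspace, so the Gaussian capacity bound gives the upper estimate. For the lower estimate, choose $r$ independent columns of $A$, and let $S'$ be the corresponding entries of $S$. Given the other entries, subtract their contribution, apply a left inverse, and round to integers. The result is $S'+D$, where $D$ is a rounded Gaussian vector whose law does not depend on $Q$. Thus $I(S;AS+N)\ge I(S';S'+D)\ge r\log Q-H(D)$, and $H(D)<\infty$.
\end{IEEEproof}

\begin{lem}\label{lem:share}
Consider finitely many secure schemes permitted by the available CSI. Suppose scheme $i$ takes $T_i$ slots, carries $m_i$ message symbols, and puts $\ell_{ik}$ integers on link $k$. If $\lambda_i\ge0$ satisfy $\sum_i\lambda_iT_i\le1$ and $\sum_i\lambda_i\ell_{ik}\le\alpha_k$ for every $k$, then $d_s\ge\sum_i\lambda_im_i$.
\end{lem}

\begin{IEEEproof}
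Fix $\theta\in(0,1)$ and an integer $T$. Form a frame of $T$ slots with $\lfloor\theta T\lambda_i\rfloor$ independent copies of each scheme $i$, leaving the other slots idle. Take $Q=\lfloor\gamma\sqrt P\rfloor$, with the constant $\gamma>0$ so small that $|X_k(t)|\le\sqrt P$ always. Link $k$ carries at most $\theta T\alpha_k(\log Q+O(1))$ bits per frame, which is at most $TC_k$ for large $P$.

With fresh jamming symbols in every frame, a frame is one use of a memoryless wiretap channel. Its input is the list of message symbols, and each output consists of the received signals and that receiver's CSI. Ranks add over the copies. By Lemma~\ref{lem:rank} and the wiretap coding theorem, the source achieves the secrecy rate
\begin{align*}
\frac1T\sum_im_i\lfloor\theta T\lambda_i\rfloor\log Q-o(\log Q)
\end{align*}
per slot. Divide by $\frac12\log P$, and let $P\to\infty$, then $T\to\infty$, then $\theta\to1$.
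\end{IEEEproof}

It remains to choose the frequencies $\lambda_i$. Let $d$ be the value claimed in either theorem, and put $s=\max\{2d-1,0\}$. Then $s\le d$ and $s\le\alpha_2\le\alpha_1$. For a parameter $0\le b\le\min\{s,d-s\}$, take
\begin{align*}
\lambda_3=b,\qquad\lambda_2=s-b,\qquad\lambda_1+\lambda_{1^*}=d-s-b.
\end{align*}
Then $\sum_i\lambda_im_i=d$ and $\sum_i\lambda_iT_i=2d-s\le1$. Schemes 2 and 3 together put a load $s$ on each link. We can therefore split the rest so that $\lambda_1\le\alpha_1-s$ and $\lambda_{1^*}\le\alpha_2-s$, provided that
\begin{align}
d+s-b\le\alpha_1+\alpha_2. \label{eq:fit}
\end{align}
Under this condition, Lemma~\ref{lem:share} gives $d_s\ge d$.

\subsection{Proof for the achievability part of Theorem \ref{thm:CSI}}
Take $b=\min\{s,d-s\}$. The left side of \eqref{eq:fit} is $\max\{d,2s\}$, which is at most $\alpha_1+\alpha_2$. \hfill$\blacksquare$

\subsection{Proof for the achievability part of Theorem \ref{thm:noCSI}}
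Take $b=0$, so that Scheme 3 is not used. The left side of \eqref{eq:fit} is $\max\{d,3d-1\}$, which is at most $\alpha_1+\alpha_2$ by the definition of $d$. \hfill$\blacksquare$

\section{Generalization to $M$ relays}\label{sec:multi}
Now let there be $M\ge2$ relays, each with a link of capacity $C$ and link d.o.f.\ $\alpha$. The vectors $X(t)$, $\bh(t)$, and $\bg(t)$ have $M$ entries, and the other assumptions are unchanged.

\begin{thm}\label{thm:M}
With $M$ relays and full CSI, $d_s=\min\left\{M\alpha,\ \frac{M-1}{M}(1+\alpha),\ 1\right\}$.
\end{thm}

\begin{thm}\label{thm:Mno}
With $M$ relays and no eavesdropper's CSI, $d_s=\min\left\{M\alpha,\ \frac{M\alpha+M-1}{M+1},\ 1\right\}$.
\end{thm}

Theorem~\ref{thm:Mno} is \cite[Theorem 6]{LZK}. The expression in Theorem~\ref{thm:M} appears in \cite[Theorem 5]{LZK} as an upper bound. The lower bound given there reaches 1 at $\alpha=\frac1M+\frac2{M^2}$, which exceeds the true threshold $\frac1{M-1}$ when $M>2$.

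\subsection{Converse}
The arguments of Section~\ref{sec:converse} apply with $S_1,\ldots,S_M$ in place of $S_1,S_2$, and with constants that may depend on $M$. For \eqref{eq:relay}, we condition on all inputs other than $X_k$. In Lemma~\ref{lem:proj}, we take $K=1+2MLf_{\max}$. As before, $d_s\le\min\{M\alpha,1\}$, and \eqref{eq:secrecy} and \eqref{eq:noise} give
\begin{align*}
nR\preceq\sum_{k=2}^M\hd(S_k),\qquad nR\preceq\sum_{k=1}^M\hd(S_k)-\hd(Z).
\end{align*}
Inserting \eqref{eq:relay} in the first inequality gives $Md_s\le(M-1)(1+\alpha)$. With no eavesdropper's CSI, inserting it in the second and using Lemma~\ref{lem:proj} gives $(M+1)d_s\le M\alpha+M-1$. \hfill$\blacksquare$

\subsection{Achievability}
The proof of Lemma~\ref{lem:share} holds for any number of links. Each claimed curve is piecewise linear and starts at the origin, so it suffices to reach its two other corner points $(\alpha,d_s)$. The destination now sees $\sum_k\tX_k$ and the eavesdropper sees $\sum_k\rho_k\tX_k$.

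We use the following fact. If $\psi_1,\ldots,\psi_T$ are linearly independent rational functions of $\rho=(\rho_1,\ldots,\rho_M)$, then the $T\times T$ matrix $[\psi_i(\rho(t))]$ is almost surely invertible. Indeed, its determinant is a nonzero rational function of $\rho(1),\ldots,\rho(T)$, and these have a joint density.

\subsubsection{Proof for the achievability part of Theorem \ref{thm:M}}
For the first corner, we use the alignment pattern of \cite{XU} over $T=M(M-1)+1$ slots. Relay $j$ receives $V_{jk}$ for $k\ne j$, draws $U_j$, and sends
\begin{align*}
\tX_j=U_j+\sum_{k\ne j}\frac{\rho_k}{\rho_j}V_{jk}.
\end{align*}
The eavesdropper sees $\sum_k\rho_k(U_k+\sum_{j\ne k}V_{jk})$ and resolves nothing. The functions $1$ and $\rho_k/\rho_j$ for $k\ne j$ are linearly independent, so the destination resolves $T-1$ symbols. This gives the corner $(\frac{M-1}{T},\frac{M(M-1)}{T})$.

For the second corner, we combine beamforming in the eavesdropper's null space \cite{KW} with computation at the source, as in \cite{LZK}. The source takes message symbols $V_1,\ldots,V_{M-1}$, sets $V_M=-\sum_{k<M}V_k$, and sends $V_k$ to relay $k$. For $M-1$ slots, relay $k$ transmits $X_k=V_k/g_k$. The eavesdropper receives only noise. The destination sees $\sum_{k<M}(\rho_k^{-1}-\rho_M^{-1})V_k$, whose coefficients are linearly independent functions, so it resolves $M-1$ symbols. This gives the corner $(\frac1{M-1},1)$. \hfill$\blacksquare$

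\subsubsection{Proof for the achievability part of Theorem \ref{thm:Mno}}
Following \cite{MXU}, extend Scheme 1 to $M$ slots. Each relay $k$ sends $\tX_k=U_k$ in every slot, except that one chosen relay adds $V_t$ in each slot $t<M$. The destination resolves $M-1$ symbols. The eavesdropper has the invertible matrix $G=[\rho_k(t)]$ and resolves none. Choosing each relay equally often gives the corner $(\frac{M-1}{M^2},\frac{M-1}{M})$. Running Scheme 2 equally often on each pair of relays gives the corner $(\frac2M,1)$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:concl}
We reproved the secure d.o.f.\ formulas of \cite{LZK} from basic entropy inequalities, linear algebra, and the single-user wiretap coding theorem. In the converse part, the absence of the eavesdropper's CSI enters only through the one-slot estimate \eqref{eq:slot}. In the achievability part, it only removes Scheme 3. The same tools determine the secure d.o.f.\ for any number of relays with equal links, for both cases of CSI.

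\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, no. 8, 1975.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, 1978.
\bibitem{XU} J. Xie and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 6, 2014.
\bibitem{MXU} P. Mukherjee, J. Xie, and S. Ulukus, ``Secure degrees of freedom of one-hop wireless networks with no eavesdropper CSIT,'' arXiv:1506.06114, 2015.
\bibitem{LZK} S.-H. Lee, W. Zhao, and A. Khisti, ``Secure degrees of freedom of the Gaussian diamond-wiretap channel,'' arXiv:1512.06291, 2015; also \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017. Theorem numbers and comparisons refer to the arXiv version.
\bibitem{DJ} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014.
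\bibitem{Motahari} A. S. Motahari, S. Oveis-Gharan, M.-A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 8, 2014.
\bibitem{TY} E. Tekin and A. Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 6, 2008.
\bibitem{LK} S.-H. Lee and A. Khisti, ``The wiretapped diamond-relay channel,'' arXiv:1606.05954, 2016.
\bibitem{LSW} A. Lapidoth, S. Shamai, and M. Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' arXiv:cs/0605079, 2006.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 10, 2003.
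\bibitem{BU} R. Bassily and S. Ulukus, ``Ergodic secret alignment,'' arXiv:1010.6057, 2010.
\bibitem{BL} M. R. Bloch and J. N. Laneman, ``Strong secrecy from channel resolvability,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 12, 2013.
\bibitem{KW} A. Khisti and G. W. Wornell, ``Secure transmission with multiple antennas I: The MISOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.
\end{thebibliography}

\end{document}
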